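# Kirchberg algebras as higher-rank graph algebras: rank two over ℂ and rank three over ℝ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every stable UCT Kirchberg algebra is the C\*-algebra of a 2-graph. Every stable real UCT Kirchberg algebra is the real C\*-algebra of a 3-graph with involution. Both ranks are optimal. We also determine exactly which unital complex UCT Kirchberg algebras are higher-rank graph algebras, and deduce that the unital exotic Cuntz algebras do not arise from higher-rank graphs with involution.

## 1. Introduction

As in [KP, BG, BBG], all $k$-graphs are countable, row-finite and without sources, and $k\ge1$. A *Kirchberg algebra* is a separable, nuclear, simple, purely infinite complex C\*-algebra satisfying the UCT. A *real Kirchberg algebra* is a real C\*-algebra whose complexification is a Kirchberg algebra.

An involution $\gamma$ of a $k$-graph $\Lambda$ induces a conjugate-linear automorphism $s_\lambda\mapsto s_{\gamma\lambda}$ of $C^*(\Lambda)$. Its fixed algebra is $C^*_{\mathbb R}(\Lambda,\gamma)$. Boersema and Gillaspy [BG] introduced these algebras and asked which real Kirchberg algebras occur among them. Their test case was the exotic real form $\mathcal E_n$ of $\mathcal O_n$, for odd $n\ge3$.

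**Previous results.** In the complex case, a stable Kirchberg algebra is a 1-graph algebra exactly when its $K_1$-group is free (Szymański [Sz]). Every stable Kirchberg algebra is a *direct limit* of 2-graph algebras (Ruiz–Sims–Sørensen [RSS]). The known models covering all stable Kirchberg algebras use other objects, such as Spielberg's hybrids of 1-graphs and 2-graphs [Sp], or topological graphs [Ka, ES]. Evans [Ev] showed that the two K-groups of a unital $k$-graph algebra have equal rank.

In the real case, Boersema, Browne and Gillaspy [BBG] realized $\mathcal E_n\otimes\mathcal K$ in rank 3 and showed that rank 2 is impossible. Rank 1 was excluded in [B3]. Two questions were left open in [BBG]: which real Kirchberg algebras can be realized, and whether $\mathcal E_n$ itself can be.

**New results.**

**Theorem A.** Every stable Kirchberg algebra is isomorphic to $C^*(\Lambda)$ for a strongly connected 2-graph $\Lambda$.

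**Theorem B.** For every real Kirchberg algebra $D$ there is a strongly connected 3-graph with involution such that
$$D\otimes\mathcal K\cong C^*_{\mathbb R}(\Lambda,\gamma).$$
If $D$ is unital, then $D\cong pC^*_{\mathbb R}(\Lambda,\gamma)p$, where $p=\sum s_\lambda s_\lambda^*$ is a sum over a finite $\gamma$-invariant set of paths of the same degree.

By the results quoted above, neither rank can be lowered.

**Theorem C.** A unital Kirchberg algebra $A$ is isomorphic to a higher-rank graph algebra if and only if $K_0(A)$ and $K_1(A)$ are finitely generated of the same rank $\rho$, and one of the following holds:

1. $K_1(A)$ is torsion-free;
2. $\rho=0$ and $|K_0(A)|=|K_1(A)|$;
3. $\rho\ge2$.

A 1-graph suffices in case (1), and a 2-graph in cases (2) and (3). Every unital $k$-graph algebra with $k\ge2$ satisfies (2) or (3).

Kirchberg algebras are either unital or stable, so Theorems A and C together settle the complex problem.

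**Corollary D.** The algebra $\mathcal E_n$ is not isomorphic to $C^*_{\mathbb R}(\Lambda,\gamma)$ for any $k$-graph with involution.

*Proof.* Since $K_*(\mathcal O_n)=(\mathbb Z/(n-1),0)$, Theorem C forces $k=1$. This is excluded by [B3, Corollary 4.3]. ∎

We do not classify the unital *real* algebras that occur without passing to a corner.

**Method.** Section 3 uses the $k$-morphs of Kumjian–Pask–Sims [KPS] to realize mapping cones by simple graph algebras, at the cost of one extra colour. Section 4 constructs building blocks. It was shown in [BBG] that four suspensions of $\mathbb R$ come from 1-graphs. We need new models for them, in which the KK-classes *between* the suspensions are also combinatorial. Section 5 shows that these blocks suffice to present the K-theory of every separable real C\*-algebra. Its use of Tate cohomology is inspired by Bousfield [Bo] and by Hewitt's "core" [He]. Section 6 proves Theorem C.

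## 2. Background

### Real K-theory

For a real C\*-algebra $D$, put $KU_*(D)=K_*(D\otimes\mathbb C)$. We write $\mathsf c$ for complexification, $\mathsf r$ for realification, $\psi$ for conjugation and $\beta$ for the complex Bott map. We have [B1, BG]
$$\mathsf{cr}=1+\psi,\quad \psi\mathsf c=\mathsf c,\quad\psi\beta=-\beta\psi,\quad \eta\mathsf r=0,\quad \mathsf r\beta\mathsf c=\eta^2,$$
and an exact sequence
$$\cdots\to KO_{i-1}\xrightarrow{\eta}KO_i\xrightarrow{\mathsf c}KU_i\xrightarrow{\mathsf r\beta^{-1}}KO_{i-2}\to\cdots.\tag{2.1}$$

We use three standard results.

* Real KK-theory of separable algebras is a triangulated category, in which countable $c_0$-sums are coproducts [MN].
* A KK-class that is an isomorphism on $KU_*$ is an isomorphism on united K-theory $K^{CRT}$. It is a KK-equivalence if both complexifications are in the bootstrap class [Bo, B1, B2].
* Stable real Kirchberg algebras are classified by $K^{CRT}$, and unital ones by $(K^{CRT},[1])$ [BRS, Theorem 10.2]. The complex analogue is the Kirchberg–Phillips theorem [Ph].

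Say that $B$ is *free on* $z\in KO_i(B)$ if $f\mapsto f_*z$ is a bijection $KK(B,D)\to KO_i(D)$ for every separable $D$. Define *free on* $u\in KU_i(B)$ in the same way. The suspensions of $\mathbb R$ and $\mathbb C$ are the basic examples.

Suppose $B\otimes\mathbb C$ is in the bootstrap class. By the second result above, $B$ is free on $z$ if $\{\mathsf cz\}$ is a $\mathbb Z[\beta^{\pm1}]$-basis of $KU_*(B)$. It is free on $u$ if $\{u,\psi u\}$ is such a basis.

A *presentation* of $D$ is a pair of KK-classes $F'\xrightarrow fF\xrightarrow gD$ such that $gf=0$ and
$$0\to KU_*(F')\to KU_*(F)\to KU_*(D)\to0$$
is exact.

**Lemma 2.1.** If $(f,g)$ presents $D$ and $(f,g')$ presents $A$, there is an isomorphism $K^{CRT}(D)\cong K^{CRT}(A)$ carrying $g_*$ to $g'_*$.

*Proof.* Both $g$ and $g'$ factor through the cone of $f$. The resulting classes out of the cone are isomorphisms on $KU_*$, hence on $K^{CRT}$. ∎

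### Graphs

We write $p_v=s_v$ for a vertex $v$, and often omit $\gamma$ from the notation. An infinite path is *aperiodic* if its shifts are pairwise distinct. Products of aperiodic paths are aperiodic.

**(G)** If a $k$-graph is strongly connected, has an aperiodic infinite path, and has two loops of the first colour at each vertex, then its C\*-algebra is a Kirchberg algebra. See [KP, Proposition 4.8 and Theorem 5.5] and [Si, Proposition 8.8].

Let $X$ be a set with maps $r:X\to W$ and $s:X\to W'$, where $r$ is finite-to-one. Its *matrix* is
$$m_X:\mathbb ZW\to\mathbb ZW',\qquad m_X(v)=\sum_{r(x)=v}s(x).$$
We say that $x$ *joins* $r(x)$ to $s(x)$. All our matrices are column-finite, and inequalities between matrices are entrywise.

Let $W$ be a countable set with involution. The real form $c_0(W)_{\mathbb R}$ is a sum of copies of $\mathbb R$ and $\mathbb C$. It has $KU_0=\mathbb ZW$, and $\mathsf c$ identifies $KO_0$ with $(\mathbb ZW)^\gamma$. Hence KK-classes between such algebras are exactly the equivariant maps between their $KU_0$-groups. In particular,
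$$\kappa_i(\mathbb ZW):=KO_i(c_0(W)_{\mathbb R})$$
is an additive functor on permutation modules.

A *vertex class* is an element of the image of $(\mathbb Z\Lambda^0)^\gamma\to KO_0(C^*_{\mathbb R}(\Lambda))$.

For a 1-graph $E$ with involution, vertex set $W$ and matrix $m$, there is an exact sequence (compare [B3])
$$\kappa_i(\mathbb ZW)\xrightarrow{1-m}\kappa_i(\mathbb ZW)\to KO_i(C^*_{\mathbb R}(E))\to\kappa_{i-1}(\mathbb ZW)\xrightarrow{1-m}\kappa_{i-1}(\mathbb ZW).\tag{2.2}$$
The second map is induced by the inclusion of the vertex algebra.

To obtain it, consider the Toeplitz extension $J\to\mathcal T(E)\to C^*(E)$. The ideal $J$ is generated by the projections $g_v=p_v-\sum_{r(e)=v}s_es_e^*$. The maps $c_0(W)\to J$ and $c_0(W)\to\mathcal T(E)$ given by the $g_v$ and the $p_v$ are isomorphisms on complex K-theory [Pi]. They preserve conjugation, so they are real KK-equivalences. This gives (2.2), as well as the usual formulas $KU_0=\operatorname{coker}(1-m)$ and $KU_1=\ker(1-m)$.

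## 3. Mapping cones as simple graph algebras

A *morph* $X:\Gamma\to\Gamma'$ between $k$-graphs [KPS] is a countable set with maps $r:X\to\Gamma^0$ and $s:X\to\Gamma'^0$, together with a bijection
$$\{(\lambda,x)\in\Gamma\times X:s(\lambda)=r(x)\}\to\{(y,\mu)\in X\times\Gamma':s(y)=r(\mu)\}.$$
We write this bijection as $\lambda x=y\mu$. It must preserve degree, range and source, and respect composition of paths. We always require $r$ to be finite-to-one. For 1-graphs, any range- and source-preserving bijection on edges extends uniquely to a morph.

Let $\theta_{y,x}$ be the matrix units on $\ell^2(X)$. The formula
$$\pi_X(s_\lambda)=\sum_{\lambda x=y\mu}s_\mu\otimes\theta_{y,x}$$
defines a homomorphism $C^*(\Gamma)\to C^*(\Gamma')\otimes\mathcal K(\ell^2X)$. Indeed, the Cuntz–Krieger relations follow from bijectivity and compatibility with composition.

For 1-graphs, $\pi_X$ induces $m_X$ on $\operatorname{coker}(1-m)$ and on $\ker(1-m)$. For the kernel, note that the same formula lifts to the Toeplitz algebras and sends $g_v$ to $\sum_{r(x)=v}g_{s(x)}\otimes\theta_{x,x}$.

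Suppose $X$ is *equivariant*, meaning that it has an involution compatible with all the data. Then $\pi_X$ preserves conjugation, where $\ell^2X$ has the conjugation $\delta_x\mapsto\delta_{\gamma x}$. We obtain a class
$$[X]\in KK(C^*_{\mathbb R}(\Gamma),C^*_{\mathbb R}(\Gamma')),$$
which acts by $m_X$ on vertex classes. Disjoint unions give sums of classes, Cartesian products give tensor products, and the identity morph $X=\Gamma^0$ gives $1$.

Call a KK-class *combinatorial* if it equals $[X]-[Y]$ for equivariant morphs $X$ and $Y$.

Let $Z:\Gamma\to\Gamma$ be an equivariant morph with $r$ and $s$ surjective. Adding $Z$ as edges of a new colour gives a $(k+1)$-graph with involution, $\Lambda=\Gamma\times_Z\mathbb N$. By [KPS, Theorem 6.8], $C^*(\Lambda)$ is the Cuntz–Pimsner algebra of the correspondence defined by $\pi_Z$. Its complex K-theory is therefore computed by Pimsner's six-term sequence for $1-[Z]$.

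The inclusion $j:C^*_{\mathbb R}(\Gamma)\to C^*_{\mathbb R}(\Lambda)$ satisfies
$$j\circ[Z]=j\quad\text{in real KK-theory}.\tag{3.1}$$
To see this, note that $(a_x)\mapsto\sum_{x\in Z}s_xa_x$ is a unitary $\bigoplus_xp_{s(x)}C^*(\Lambda)\to C^*(\Lambda)$. It intertwines both the left actions of $C^*(\Gamma)$ and the conjugations.

A *system of blocks* is a family of $k$-graphs with involution satisfying the following conditions.

* **(B1)** Each block is a finite disjoint union of strongly connected graphs, each having an aperiodic infinite path.
* **(B2)** Each vertex $v$ carries distinct loops $\ell_1(v),\ell_2(v)$ of the first colour, with $\gamma\ell_i(v)=\ell_i(\gamma v)$.
* **(B3)** For any two blocks, some equivariant morph joins every component of the first to every component of the second.

**Proposition 3.1.** Fix a system of blocks of rank $k$. Let $F'$ and $F\neq0$ be countable direct sums of real C\*-algebras of blocks. Let $f:F'\to F$ be a column-finite matrix of combinatorial classes that is injective on $KU_*$. Then there is a strongly connected $(k+1)$-graph with involution $\Lambda$, satisfying (B2), such that:

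* $A=C^*_{\mathbb R}(\Lambda)$ is a stable real Kirchberg algebra;
* $A$ has a presentation $(f,g)$, where $g$ is induced by an inclusion of graphs.

*Proof.* Put $G=\bigoplus_{n\in\mathbb Z}G_n$, where $G_n=F'$ for $n<0$ and $G_n=F$ for $n\ge0$. Let $b:G\to G$ map $G_n$ to $G_{n+1}$, by $f$ when $n=-1$ and by the identity otherwise. On $KU_*$, the map $b$ is injective, and the inclusion of $G_0$ identifies $\operatorname{coker}f$ with $\operatorname{coker}b$.

Enumerate the blocks occurring in $G$, with multiplicity, as $\Gamma_0,\Gamma_1,\dots$. Let $\Gamma$ be their disjoint union. By column-finiteness, $b=[X]-[Y]$ for equivariant morphs $X,Y:\Gamma\to\Gamma$. Whenever $|i-i'|=1$, add to both $X$ and $Y$ the same morph $\Gamma_i\to\Gamma_{i'}$ from (B3). This leaves $[X]-[Y]$ unchanged, and $r$ remains finite-to-one.

Let $I$ be the identity morph. Define a morph of $\Gamma\sqcup\Gamma$ to itself by
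$$Z=\begin{pmatrix}I\sqcup X&Y\\ I&I\sqcup I\end{pmatrix},$$
and put $\Lambda=(\Gamma\sqcup\Gamma)\times_Z\mathbb N$. Then
$$[Z]-1=\begin{pmatrix}b+[Y]&[Y]\\1&1\end{pmatrix}=\begin{pmatrix}1&[Y]\\0&1\end{pmatrix}\begin{pmatrix}b&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Thus $[Z]-1$ is injective on $KU_*$. By Pimsner's sequence, the inclusion $j_1:G\to A$ of the first copy identifies $\operatorname{coker}KU_*(b)$ with $KU_*(A)$. Moreover $([Z]-1)\binom{1}{-1}=\binom b0$, so $j_1b=0$ by (3.1). Hence $g=j_1|_{G_0}$ gives the required presentation.

By (B1) and the morphs added to $X$, all vertices of the first copy of $\Gamma$ communicate. The lower left entry of $Z$ joins the first copy to every vertex of the second. The entry $Y$ joins every component of the second copy to the first. So $\Lambda$ is strongly connected.

The lower right entry shows that $\Lambda$ contains the product of $\Gamma$ with a one-vertex graph having two loops. So $\Lambda$ has an aperiodic path. It inherits (B2), and (G) applies.

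It remains to prove stability. Let $q_1,q_2,\dots\in A$ be the sums of vertex projections over the infinitely many $\gamma$-orbits. Each is full, and is properly infinite by (B2). Thus $q_m\precsim q_n$ for all $m,n$. The Hilbert module $A=\bigoplus q_nA$ therefore contains $\ell^2(A)$ as an orthogonal summand. Kasparov's stabilization theorem gives $A\cong\ell^2(A)$ as Hilbert modules, so $A\cong A\otimes\mathcal K$. ∎

## 4. The blocks

**Proposition 4.1.** There are strongly connected 1-graphs with involution $E_a$, for $a\in\{-1,0,1,2\}$, which satisfy (B2) and have the following properties. Write $B_a=C^*_{\mathbb R}(E_a)$.

* **(a)** $B_a$ is free on an element $z_a\in KO_a(B_a)$. Both $z_0$ and $\eta z_{-1}$ are vertex classes.
* **(b)** There is a nonempty equivariant morph $E_a\to E_{a'}$ for all $a,a'$.
* **(c)** There are morphs $E_0\to E_2$ and $E_1\to E_{-1}$, not required to be equivariant, that induce isomorphisms on complex K-theory.
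* **(d)** The classes $B_0\to B_{-1}$ and $B_1\to B_0$ given by $z_0\mapsto\eta z_{-1}$ and $z_1\mapsto\eta z_0$ are combinatorial.

*Proof.* **Step 1: integer matrices.** Let $\Pi=\mathbb Z[\gamma]/(\gamma^2-1)$. Consider the two-term complexes of permutation modules
$$\partial_0:0\to\mathbb Z,\qquad\partial_1:\mathbb Z\to0,\qquad\partial_2:\mathbb Z\xrightarrow{1\mapsto1+\gamma}\Pi,\qquad\partial_{-1}:\Pi\xrightarrow{1,\gamma\mapsto1}\mathbb Z.$$
We need three chain maps:

* $\phi:\partial_0\to\partial_{-1}$, the identity on codomains;
* $\phi':\partial_0\to\partial_2$, given by $1\mapsto1$ on codomains;
* $\phi'':\partial_1\to\partial_{-1}$, given by $1\mapsto1-\gamma$ on domains.

The first is equivariant. The other two induce isomorphisms on kernels and cokernels.

Let $\mathbb ZV_a=\bigoplus_{n\in\mathbb Z}N_{a,n}$, where $N_{a,n}$ is the domain of $\partial_a$ for $n<0$ and its codomain for $n\ge0$. Here $V_a$ is the evident permutation basis. Put $V=\bigsqcup_aV_a$.

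Define $b_a$ on $\mathbb ZV$ as follows. It maps $N_{a,n}$ to $N_{a,n+1}$, by $\partial_a$ when $n=-1$ and by the identity otherwise. It is the identity on $\mathbb ZV_{a'}$ for $a'\ne a$. Thus $b_a$ is the direct sum of $\partial_a$ and an equivariant isomorphism.

Extend each chain map $\chi:\partial_a\to\partial_{a'}$ termwise to $\mathbb ZV_a$, and by zero on the other summands. Then $\chi b_a=b_{a'}\chi$.

Write $v_0$ for the generator of $N_{0,0}$ and $v_1$ for the generator of $N_{1,-1}$.

**Step 2: making the matrices nonnegative.** Choose an equivariant, irreducible, column-finite integer matrix $P_0\ge2\cdot1$ on $V$ such that $v_0$ occurs in $P_0v_1$. Choose an equivariant column-finite integer matrix $P$ with
$$P\ge P_0+|\chi|\quad\text{for all }\chi\in\mathcal L:=\{0,\phi,\phi',\phi'',1+b_{-1},1+b_0,1+b_1,1+b_2\}.$$
Let $W=V\times\{1,2\}\times\{1,2,3\}$, with $\gamma$ acting on $V$. Let $J_3$ be the $3\times3$ matrix of ones, and put
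$$H=\begin{pmatrix}P&2P^2-P\\1&2P\end{pmatrix},\qquad Q=H\otimes J_3.$$
The matrix $1-3H$ has determinant $1$ over the commutative ring $\mathbb Z[P]$. Hence $1-Q$ is invertible on $\mathbb ZW$, with inverse $1+H(1-3H)^{-1}\otimes J_3$.

Define $R:\mathbb ZV\to\mathbb ZW$ and $S:\mathbb ZW\to\mathbb ZV$ by
$$Rv=(v,1,1)-(v,1,2),\qquad S(v,1,1)=v,\qquad S(v,1,3)=-v,$$
with $S$ zero on the other basis elements. Then $SR=1$, $QR=0$ and $SQ=0$.

For a matrix $\chi$ on $V$, put $\widehat\chi=R\chi S+Q$. We have
$$\widehat{\chi_1}\widehat{\chi_2}=R\chi_1\chi_2S+Q^2,\qquad\widehat\chi R=R\chi.\tag{4.1}$$
For $\chi\in\mathcal L$, the choice of $P$ gives
$$\widehat\chi\ge\begin{pmatrix}P_0&P_0\\1&P_0\end{pmatrix}\otimes J_3.\tag{4.2}$$

For a nonnegative matrix $m$ on $W$, put
$$X(m)=\{(v,w,n):1\le n\le m_{wv}\},$$
with range $v$ and source $w$. If $m$ is equivariant, let $\gamma(v,w,n)=(\gamma v,\gamma w,n)$.

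Let $E_a$ be the graph with vertices $W$ and edges $X(m_a)$, where $m_a=\widehat{1+b_a}$. By (4.2), it is strongly connected and satisfies (B2).

**Step 3: proof of (a).** On $\mathbb ZW=R\mathbb ZV\oplus\ker S$ we have
$$m_a-1=b_a\oplus(Q-1)|_{\ker S}.$$
The second summand is an automorphism of a permutation module. We may therefore replace $1-m_a$ by $\partial_a$ in (2.2) and in the complex K-theory formulas. In particular, $KU_a(B_a)=\mathbb Z$ and $KU_{a+1}(B_a)=0$.

Also $KO_{a-2}(B_a)=0$, for the following reasons.

* For $a=0$ and $a=1$, we have $KO_{-2}(\mathbb R)=0$.
* For $a=2$, the map $\mathbb Z\to\Pi^\gamma$ is onto and $KO_{-1}(\mathbb R)=0$.
* For $a=-1$, we have $KO_{-3}(\mathbb R)=0$, and realification $KO_{-4}(\mathbb C)\to KO_{-4}(\mathbb R)$ is injective.

By (2.1), there is $z_a$ such that $\mathsf cz_a$ generates $KU_a(B_a)$. So $B_a$ is free on $z_a$.

Let $w_0=(v_0,1,1)$. Since $Sw_0=v_0$, we may take $z_0=[p_{w_0}]$. By (2.2), the group
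$$KO_0(B_{-1})=\mathbb Z/\partial_{-1}(\Pi^\gamma)=\mathbb Z/2$$
consists of vertex classes. By freeness, its generator is $\eta z_{-1}$.

**Step 4: proof of (b), (c) and the first half of (d).** Suppose $\chi\in\mathcal L$ and $\chi b_a=b_{a'}\chi$. Then $\widehat\chi m_a=m_{a'}\widehat\chi$ by (4.1). Put $X=X(\widehat\chi)$. Over each pair of endpoints $(v,w)$, there are equally many composable pairs in $E_a^1\times X$ and in $X\times E_{a'}^1$. Any choice of bijections makes $X$ a morph $E_a\to E_{a'}$.

By (4.1), this morph induces $\chi$ on kernels and cokernels. Taking $\chi=\phi'$ and $\chi=\phi''$ proves (c).

Now let $\chi$ be equivariant. If $(v,w)$ is not fixed by $\gamma$, choose a bijection over $(v,w)$ and transport it to $(\gamma v,\gamma w)$. If $(v,w)$ is fixed, an equivariant bijection exists provided the two finite sets have equally many fixed points. A composable pair over $(v,w)$ is fixed exactly when its middle vertex is fixed.

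Write $\chi^\circ$ for the compression of a matrix to the fixed vertices. The first identity in (4.1) remains valid for the compressed matrices, with $(Q^\circ)^2$ in place of $Q^2$. The fixed-point counts therefore agree whenever $\chi^\circ b_a^\circ=b_{a'}^\circ\chi^\circ$.

This holds for $\chi=0$, which proves (b). It also holds for $\chi=\phi$, since the relevant terms with $n\ge0$ involve only fixed vertices. The morph for $\phi$ induces the quotient map $\mathbb Z\to\mathbb Z/2$ on $KO_0$. So it sends $z_0$ to $\eta z_{-1}$.

**Step 5: the class $z_1\mapsto\eta z_0$.** We produce this class by changing a factorization rule.

Put $v^+=(v_1,1,1)$ and $v^-=(v_1,1,2)$. These vertices are fixed, and $v^+-v^-=Rv_1$ generates $\ker(m_1-1)$. Let $e^\pm$ be the loop of $E_1$ at $v^\pm$ with the largest label $n$. Since $(m_1-1)v^+=(m_1-1)v^-$, the rule
$$e=(v^+,w,n)\mapsto e'=(v^-,w,n)$$
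is an equivariant source-preserving bijection $v^+E_1^1\setminus\{e^+\}\to v^-E_1^1\setminus\{e^-\}$. Put $p=p_{v^+}+p_{v^-}$ and
$$U=s_{e^+}+s_{e^-}^*+\sum_{e\in v^+E_1^1\setminus\{e^+\}}s_es_{e'}^*.$$
This is a unitary in $pB_1p$. The same formula in the Toeplitz algebra gives a partial isometry with initial projection $p-g_{v^-}$ and final projection $p-g_{v^+}$. Its index is $\pm(v^+-v^-)$. Therefore $[U]=\pm z_1$ in $KO_1(B_1)$.

Let $X:E_1\to E_0$ be the equivariant morph from Step 4 with $\chi=0$. By the choice of $P_0$, it has an element $y$ joining $v^+$ to $w_0$. Let $\mu_1,\mu_2$ be distinct loops of $E_0$ at $w_0$. All of $y,\mu_1,\mu_2$ are fixed by $\gamma$.

Define a second equivariant morph $X'$ by composing the edge bijection of $X$ with the transposition of $(y,\mu_1)$ and $(y,\mu_2)$. The element
$$q=\tfrac12(s_{\mu_1}-s_{\mu_2})(s_{\mu_1}-s_{\mu_2})^*\otimes\theta_{y,y}$$
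is a real projection with $q\le\pi_X(p_{v^+})$ and $[q]=z_0$. For every edge $e$ we have
$$\pi_{X'}(s_e)=(1-2q)\pi_X(s_e).$$
Since $q\,\pi_X(p_{v^-})=0$, it follows term by term that $\pi_{X'}(U)=(1-2q)\pi_X(U)$. Hence
$$([X']-[X])_*[U]=[1-2q]=\eta[q]=\eta z_0.$$
As $2\eta=0$, this proves (d). ∎

### Proof of Theorem A

The graphs $E_0,E_1$ form a system of blocks. Let $A$ be a stable Kirchberg algebra. For $i=0,1$, choose a free resolution
$$0\to\mathbb Z^{(J_i)}\to\mathbb Z^{(I_i)}\to K_i(A)\to0,$$
with $I_i$ countable and nonempty. Integer multiples of the identity are combinatorial. So the two resolutions define a column-finite matrix of combinatorial classes
$$f:B_0^{(J_0)}\oplus B_1^{(J_1)}\to B_0^{(I_0)}\oplus B_1^{(I_1)}.$$
On $KU_*$ it is injective with cokernel $K_*(A)$. Proposition 3.1 gives a 2-graph whose complex algebra is a stable Kirchberg algebra with this K-theory. The Kirchberg–Phillips theorem completes the proof. ∎

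### Blocks of rank two

For $a\in\{-1,0,1,2\}$ and $b\in\{0,2\}$, put $\Gamma_{ab}=E_a\times E_b$. Its *double* is $\Gamma_{ab}\times\{0,1\}$, with involution $(\lambda,i)\mapsto(\gamma\lambda,1-i)$. Write $R_{ab}$ and $C_{ab}$ for the real algebras of $\Gamma_{ab}$ and its double.

These graphs form a system of blocks. For (B3), take products of the morphs in Proposition 4.1(b), using one copy for each pair of components.

The algebra $R_{ab}=B_a\otimes B_b$ is free on $z=z_a\times z_b\in KO_{a+b}$. The algebra $C_{ab}$ is free on $u=(\mathsf cz,0)\in KU_{a+b}$, since $\psi u=(0,\mathsf cz)$. The degrees $a+b$ take every value from $-1$ to $4$.

**Lemma 4.2.** The following classes are combinatorial:

1. $R_{ab}\to C_{ab}$, given by $z\mapsto\mathsf ru$;
2. $R_{ab}\to R_{a-1,b}$ for $a\in\{0,1\}$, given by $z\mapsto\eta z$;
3. every class from $C_{00}$ or $C_{10}$ to the algebra of any block.

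*Proof.* (1) Take the identity morph into both copies of $\Gamma_{ab}$. It sends $\mathsf cz$ to $u+\psi u=\mathsf{cr}u$. The map $\mathsf c$ is injective on $KO_*(C_{ab})$, as it is on $KO_*(\mathbb C)$. So the morph sends $z$ to $\mathsf ru$.

(2) Tensor the classes of Proposition 4.1(d) with the identity of $B_b$.

(3) Let $i\in\{0,1\}$ and let $\Gamma'$ be a block. Any morph $X:\Gamma_{i0}\to\Gamma'$ gives an equivariant morph from the double of $\Gamma_{i0}$ to $\Gamma'$: use $X$ on the first copy and its $\gamma$-translate on the second. This morph sends $u$ to $(\pi_X)_*\mathsf cz$. By freeness, it suffices to show that such elements generate $K_i(C^*(\Gamma'))$.

A component $\Gamma_{ab}$ of $\Gamma'$ has $K_i=0$ unless $a\equiv i\pmod2$. In that case, Proposition 4.1(c) and the identity morphs give a product morph $E_i\times E_0\to E_a\times E_b$ that is an isomorphism on complex K-theory. ∎

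## 5. Presenting real K-theory

**Proposition 5.1.** Every separable real C\*-algebra $D$ has a presentation $F'\xrightarrow fF\xrightarrow gD$ with the following properties.

* $F'$ and $F\ne0$ are countable sums of the algebras $R_{ab}$ and $C_{ab}$.
* $f$ is a column-finite matrix of combinatorial classes.
* $g$ maps the vertex classes of $F$ onto $KO_0(D)$.

*Proof.* Put $K=KU_*(D)$. For a graded $\mathbb Z[\beta^{\pm1}]$-module $M$ with an involution $\psi$ anticommuting with $\beta$, set
$$h_i(M)=\frac{\ker(1-\psi\mid M_i)}{(1+\psi)M_i}.$$
These are $\mathbb F_2$-vector spaces, and we identify $h_i$ with $h_{i+4}$ using $\beta^2$. The two Tate cohomology groups of the $\mathbb Z/2$-module $M_i$ are $h_i(M)$ and $h_{i+2}(M)$.

Let $Z_i\subseteq h_i(K)$ be the sum of the images of $KO_i(D)$ and $KO_{i+4}(D)$ under $\mathsf c$.

**Step 1: a basis of $h_*(K)$.** For each $i\in\{0,1,2,3\}$, choose elements $u_\alpha\in K_i$ with $\psi u_\alpha=-u_\alpha$ such that the $\beta u_\alpha$ represent a basis of $h_{i+2}(K)/Z_{i+2}$. Since $\mathsf{cr}u_\alpha=0$, the sequence (2.1) gives $z_\alpha\in KO_{i-1}(D)$ with
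$$\mathsf ru_\alpha=\eta z_\alpha.$$

We claim that the classes $[\mathsf cz_\alpha]\in Z_{i-1}$ are linearly independent. Suppose not. Then there is a nonempty finite sum $z=\sum z_\alpha$ with $\mathsf cz=(1+\psi)y=\mathsf{cr}y$ for some $y$. By (2.1), $z=\mathsf ry+\eta w$ for some $w\in KO_{i-2}(D)$. The corresponding sum $u=\sum u_\alpha$ satisfies
$$\mathsf ru=\eta z=\eta^2w=\mathsf r\beta\mathsf cw.$$
Thus $\beta u-\beta^2\mathsf cw\in\ker(\mathsf r\beta^{-1})=\operatorname{im}\mathsf c$. So $[\beta u]\in Z_{i+2}$, contradicting the choice of the $u_\alpha$.

For each $j\in\{-1,0,1,2\}$, extend the classes $[\mathsf cz_\alpha]$ of degree $j$ to a basis of the image of $KO_j(D)$, using classes $[\mathsf cw_\delta]$ with $w_\delta\in KO_j(D)$. Then extend further to a basis of $Z_j$, using elements $w_\delta\in KO_{j+4}(D)$. The elements
$$\beta u_\alpha,\qquad\mathsf cz_\alpha,\qquad\mathsf cw_\delta\tag{5.1}$$
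now represent a basis of $\bigoplus_{i\bmod4}h_i(K)$, and $-1\le\deg w_\delta\le6$.

**Step 2: generators and real relations.** Define $F'_0\xrightarrow{f_0}F\xrightarrow gD$ by summing the following pieces.

* For each $\alpha$, write $\deg u_\alpha=a+b$ with $a\in\{0,1\}$ and $b\in\{0,2\}$. Take $R_{ab}\to C_{ab}\oplus R_{a-1,b}$, given by $z\mapsto(\mathsf ru,-\eta z)$. Let $g$ send the generators of the target to $u_\alpha$ and $z_\alpha$.
* For each $\delta$ with $\deg w_\delta\le4$, take $0\to R_{ab}$, where $a+b=\deg w_\delta$. Put $g(z)=w_\delta$.
* For each $\delta$ with $\deg w_\delta\in\{5,6\}$, take $R_{ab}\to C_{ab}$, given by $z\mapsto\mathsf ru$, where $a+b=\deg w_\delta-2$. Put $g(u)=\beta^{-1}\mathsf cw_\delta$.
* For $i=0,1$ and each $y\in K_i$, take $0\to C_{i0}$ and put $g(u)=y$. Use $y=0$ countably infinitely often.

We have $gf_0=0$ by freeness. For the third kind of piece, this uses $\mathsf r\beta^{-1}\mathsf c=0$. The entries of $f_0$ are combinatorial by Lemma 4.2.

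On $KU_*$, each relation sends $\mathsf cz$ to $u+\psi u$ in its own summand. So $f_0$ is injective on $KU_*$. Its cokernel $L$ is a free $\mathbb Z[\beta^{\pm1}]$-module with a basis consisting of two kinds of elements:

* $\psi$-fixed elements $\beta u$ and $\mathsf cz$, which $g$ sends to the family (5.1);
* pairs $u,\psi u$ from the fourth kind of piece.

Each basis element of the first kind contributes one basis vector to $h_*(L)$. The pairs contribute nothing. Thus the map $L\to K$ induced by $g$ is an isomorphism on $h_*$. It is surjective because of the fourth kind of piece.

**Step 3: all remaining relations are complex.** Let $N=\ker(L\to K)$. By the long exact sequence in Tate cohomology, $N_0$ and $N_1$ are cohomologically trivial. They are also free abelian groups. Hence they are projective over the group ring $\mathbb Z[\psi]/(\psi^2-1)$ [Br, §VI.8].

Both modules are countable. Both have a free summand of countably infinite rank, coming from the generators with $y=0$. By the Eilenberg swindle, they are free over the group ring.

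For $i=0,1$, choose a group-ring basis of $N_i$ and lift it to $KU_i(F)$. Each lift lies in finitely many summands and defines a class $C_{i0}\to F$. Its entries are combinatorial by Lemma 4.2(3), and its composite with $g$ is zero by freeness.

Adjoin all these classes to $f_0$, obtaining $f:F'\to F$. On $KU_*$, the new summands map isomorphically onto $N\subseteq L$. Hence $(f,g)$ is a presentation of $D$.

**Step 4: vertex classes.** The only blocks with real generators in degrees $0$ and $-1$ are $R_{00}$ and $R_{-1,0}$. By Proposition 4.1(a), the elements
$$z\in KO_0(R_{00}),\qquad\eta z\in KO_0(R_{-1,0}),\qquad\mathsf ru\in KO_0(C_{00})$$
are vertex classes.

For $j\in\{-1,0\}$, let $T_j\subseteq KO_j(D)$ be the subgroup generated by the $z_\alpha$ and $w_\delta$ of degree $j$. The image of the vertex classes of $F$ therefore contains $T_0+\eta T_{-1}+\mathsf rK_0$.

By the order of the choices in Step 1 and by (2.1),
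$$KO_j(D)=T_j+\mathsf rK_j+\eta KO_{j-1}(D)\qquad(j=-1,0).$$
Substitute the equation for $j=-1$ into that for $j=0$. Since $\eta\mathsf r=0$ and $\eta^2=\mathsf r\beta\mathsf c$, we obtain $KO_0(D)=T_0+\eta T_{-1}+\mathsf rK_0$. ∎

### Proof of Theorem B

Take the presentation of $D$ from Proposition 5.1, and apply Proposition 3.1 to $f$. This gives a strongly connected 3-graph with involution whose algebra $A$ is a stable real Kirchberg algebra. By Lemma 2.1, $K^{CRT}(A)\cong K^{CRT}(D)$. The classification theorem gives $A\cong D\otimes\mathcal K$.

Suppose $D$ is unital. The isomorphism of Lemma 2.1 is compatible with the maps from $F$. So it sends $[1_D]$ to a vertex class, represented by some $x\in(\mathbb Z\Lambda^0)^\gamma$.

Let $m$ be the matrix of the first colour. For invariant $y$, the element $(m-1)y$ represents zero, by (2.2). Also $m-1\ge1$, by (B2). Adding a suitable $(m-1)y$ to $x$, we may assume that $x=\sum n_vv$ is nonzero and all $n_v\ge0$.

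Choose $N$ with $2^N\ge\max n_v$. At each vertex $v$, choose $n_v$ distinct words of length $N$ in $\ell_1(v),\ell_2(v)$, using the same words at $v$ and $\gamma v$. Summing $s_\lambda s_\lambda^*$ over these paths gives a projection $p\in A$ whose class is represented by $x$. The unital classification theorem gives $pAp\cong D$. ∎

## 6. Proof of Theorem C

The algebra $C^*(\Lambda)$ is unital exactly when $\Lambda^0$ is finite. In that case let $m_1,\dots,m_k$ be the matrices of the colours. Write $H_p$ for the Koszul homology of the commuting operators $1-m_i$ on $\mathbb Z\Lambda^0$. We use the following results of [KP, Ev].

* $C^*(\Lambda)$ is stably isomorphic to $B\rtimes_\alpha\mathbb Z^k$, where $B$ is AF and $K_0(B)=\varinjlim(\mathbb Z\Lambda^0,m_1\cdots m_k)$. With suitable generators of $\mathbb Z^k$, the automorphism $\alpha_i$ acts by $m_i$.
* There is a spectral sequence converging to $K_*(C^*(\Lambda))$, with $E^2_{pq}=H_p$ for even $q$ and $E^2_{pq}=0$ for odd $q$. The two K-groups are finitely generated and have equal rank.
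* For $k=2$, we have $K_0\cong H_0\oplus H_2$ and $K_1\cong H_1$. The unit corresponds to the class in $H_0$ of the all-ones vector $\mathbf 1$.

### Necessity

For $k=1$, the group $K_1$ is free. Suppose $k\ge2$.

*Case 1: the $m_i$ have no common nonzero fixed vector.* On each joint generalized eigenspace in $\mathbb C\Lambda^0$, some $1-m_i$ is invertible. So every $H_p$ is finite.

Let $H'_p$ be the Koszul homology of the first $k-1$ operators, and put $t=1-m_k$. The exact sequences
$$0\to\operatorname{coker}(t|H'_p)\to H_p\to\ker(t|H'_{p-1})\to0$$
show that $t$ is invertible on each $H'_p\otimes\mathbb Q$, and that
$$\prod_p|H_p|^{(-1)^p}=\prod_p\big|\det(t\mid H'_p\otimes\mathbb Q)\big|^{(-1)^p}.$$
The alternating product of the characteristic polynomials of $t$ on the $H'_p\otimes\mathbb Q$ can be computed on the chain groups. It equals $1$, because $\sum_p(-1)^p\binom{k-1}p=0$. Evaluating at zero shows that the displayed product is $1$. The alternating product of orders is unchanged from page to page of the spectral sequence. Hence $|K_0|=|K_1|$.

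*Case 2: the $m_i$ have a common nonzero fixed vector.* Put $U_j=K_*(B\rtimes\mathbb Z^j)\otimes\mathbb Q$, a finite-dimensional $\mathbb Z/2$-graded space. The Pimsner–Voiculescu sequence gives
$$0\to\operatorname{coker}(1-\alpha_j\mid U_{j-1})\to U_j\to\ker(1-\alpha_j\mid U_{j-1})\to0.\tag{6.1}$$
The map onto the kernel reverses parity, and both maps commute with $\alpha_{j+1},\dots,\alpha_k$.

Taking joint generalized eigenspaces is exact. By induction, $\alpha_{j+1},\dots,\alpha_k$ therefore have a common nonzero fixed vector in $U_j$ for every $j<k$. In particular, $1$ is an eigenvalue of $\alpha_k$ on $U_{k-1}$.

On each graded part of $U_{k-2}$, the operator $\alpha_k$ has the same characteristic polynomial on the kernel and the cokernel of $1-\alpha_{k-1}$. By (6.1), it has the same characteristic polynomial on the even and odd parts of $U_{k-1}$. So $1$ is an eigenvalue on both parts. Applying (6.1) with $j=k$ gives $\operatorname{rank}K_0\ge2$.

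### Sufficiency

Case (1) is known. Every finitely generated abelian group with a distinguished element is $(K_0,[1])$ of a simple purely infinite Cuntz–Krieger algebra [MM, Lemma 3.7], and $K_1$ is then free of the same rank.

In cases (2) and (3), we can write
$$K_0(A)=G_0\oplus\mathbb Z^{\rho_1},\qquad K_1(A)=G_1\oplus\mathbb Z^{\rho_0},\qquad[1_A]\in G_0,$$
where $\rho_i=\operatorname{rank}G_i$. In case (2) take $\rho_0=\rho_1=0$. In case (3) take $\rho_0=1$ and $\rho_1=\rho-1$.

Write $G_0=\bigoplus_{i=1}^n\mathbb Z/d_i$ and $G_1=\bigoplus_{i=1}^n\mathbb Z/d'_i$, with $n\ge2$ and $d_i,d_i'\ge0$. In both cases
$$\prod d_i=\prod d'_i.$$

**Step 1: commuting integer matrices.** Define weighted cyclic shifts by $Te_i=d_ie_{i+1}$ and $T'e_i=d'_ie_{i+1}$, with indices modulo $n$. Over $\mathbb Z[t]$, put
$$Y=\operatorname{diag}(t,t^2,\dots,t^n)+T,\qquad Y'=\operatorname{diag}(t,t^2,\dots,t^n)+T'.$$
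Both have characteristic polynomial $\prod_i(x-t^i)-\prod_id_i$. Let $C$ be its companion matrix. Put
$$\Omega=(\mathbf 1,Y\mathbf 1,\dots,Y^{n-1}\mathbf 1),$$
and define $\Omega'$ in the same way from $Y'$. Then $Y\Omega=\Omega C$ and $Y'\Omega'=\Omega'C$.

We claim that $\det\Omega$ is monic. Let $t\to+\infty$ through real values. By Gershgorin's theorem, $Y$ has distinct eigenvalues $\lambda_i=t^i+O(1)$. An eigenvector $\xi$ for $\lambda_i$ satisfies $(\lambda_i-t^j)\xi_j=(T\xi)_j$. So the eigenvectors can be normalized to form a matrix $U$ tending to the identity. Now
$$\Omega=U\cdot\operatorname{diag}(U^{-1}\mathbf 1)\cdot(\lambda_i^{\,j-1})_{i,j}.$$
Thus $\det\Omega\sim\prod_{i<j}(t^j-t^i)$, which proves the claim. The same argument applies to $\Omega'$.

It follows that $\Phi=\Omega\operatorname{adj}(\Omega')$ has monic determinant and satisfies $Y\Phi=\Phi Y'$.

Let $M$ and $M'$ be copies of $\mathbb Z[t]^n$, made into $\mathbb Z[x,t]$-modules by letting $x$ act as $Y$ and $Y'$. Define $L$ by the exact sequence
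$$0\to M'\xrightarrow{t\Phi}M\to L\to0.$$
The monic polynomial $\det(t\Phi)$ kills $L$, so $L$ is finitely generated over $\mathbb Z$. The map $t\Phi$ remains injective modulo every prime, so $L$ is torsion-free. Thus $L\cong\mathbb Z^l$ for some $l$.

Write $H_*(-)$ for Koszul homology with respect to $(x,t)$. Since $t$ is injective on $M$, and $x$ acts as $T$ on $M/tM$, we have
$$H_*(M)=(G_0,\mathbb Z^{\rho_0},0),\qquad H_*(M')=(G_1,\mathbb Z^{\rho_1},0).$$
Multiplication by $t$ is null-homotopic on a Koszul complex, so $t\Phi$ is too. Its mapping cone therefore splits, giving
$$H_0(L)=G_0,\qquad H_1(L)=\mathbb Z^{\rho_0}\oplus G_1,\qquad H_2(L)=\mathbb Z^{\rho_1}.$$

**Step 2: positivity and the unit.** Let $g\in L=\mathbb Z^l$ represent $[1_A]\in H_0(L)$. Define $R:\mathbb Z^l\to\mathbb Z^{l+3}$ and $S:\mathbb Z^{l+3}\to\mathbb Z^l$ by
$$Rv=\Big(v,-\sum_jv_j,0,0\Big),\qquad S(v,y_1,y_2,y_3)=v+y_2g-y_3\mathbf 1.$$
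For large $N_0$, the vector $\xi=(N_0\mathbf 1-g,1,1,N_0)$ is strictly positive. Put $Q=\xi\mathbf 1^{\mathsf T}$. Then
$$SR=1,\qquad QR=0,\qquad SQ=0,\qquad S\mathbf 1=g.$$
For large $N$, the matrices
$$m_1=R(1-x)S+NQ,\qquad m_2=R(1-t)S+(N+1)Q$$
commute and have all entries at least $2$.

The surjection $S$ intertwines $(1-m_1,1-m_2)$ with $(x,t)$. On $\ker S$ we have
$$(N+1)(1-m_1)-N(1-m_2)=1,$$
so the Koszul homology of $\ker S$ vanishes. Hence $S$ is an isomorphism on Koszul homology, and it sends $[\mathbf 1]$ to $[g]$.

Since $m_1m_2=m_2m_1$, there is an endpoint-preserving bijection between the two kinds of two-coloured paths of length two. Any such bijection defines a 2-graph $\Lambda$ with these matrices [KP, §6]. Choose it so that, at one vertex, two loops of the first colour commute with two loops of the second. Then $\Lambda$ has an aperiodic path, and $C^*(\Lambda)$ is a unital Kirchberg algebra by (G). Its K-groups and unit class are those of $A$. The Kirchberg–Phillips theorem gives $C^*(\Lambda)\cong A$. ∎
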